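\documentclass[twoside,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\ann}{ann}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gn}{\mathfrak n}
\newcommand{\cR}{\mathcal R}
\newcommand{\oM}{\overline M}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{A Short Proof of the Stabilization Theorem\\ for the Regularity of Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $I$ be an ideal generated by forms of degree $d$ in a standard graded algebra, and let $M$ be a finitely generated graded module such that $M/IM$ has finite length. Eisenbud and Ulrich bounded, and in a certain range determined, the first $m$ for which $\reg I^mM$ takes its eventual form $md+e$. We give a short proof of their theorem, based on the fact that two \v Cech complexes have a graded component in common. It needs no long exact sequence, no spectral sequence, and no earlier result on powers of ideals. It also removes the hypothesis that $M$ be generated in one degree, and it determines the first $m$ in all cases.
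\end{abstract}

\section*{Introduction}

Fix a field $k$, a standard graded $k$-algebra $S$ with irrelevant ideal $\gm$, and a finitely generated graded $S$-module $M$. For a graded module $H$ that vanishes in large degrees, $\reg H$ denotes its top degree, with $\reg 0=-\infty$. The Castelnuovo-Mumford regularity of $M$ is
$$
\reg M=\max_i\{\reg H^i_\gm(M)+i\}.
$$
By work of Cutkosky-Herzog-Trung [1999], Kodiyalam [2000] and Trung-Wang [2005], the regularity of $I^mM$ is eventually a linear function of $m$ when $I$ is a homogeneous ideal. This note concerns the point at which linearity begins, under the hypothesis
$$
(*)\quad
\begin{array}{l}
\hbox{$I$ is generated by forms of one degree $d\geq 1$, and}\\
\hbox{$M/IM$ has finite length but $M$ does not.}
\end{array}
$$
The last clause excludes only the case where $I^mM=0$ for large $m$. Under $(*)$ there is an integer $e$ with $\reg I^mM=md+e$ for $m\gg0$.

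Put $V=I_d$. The subalgebra $A=k[V]$ of $S$ is standard graded if we give $V$ degree 1, and we call its irrelevant ideal $\gn$. For each integer $c$ let
$$
N_c=AM_c=\bigoplus_{j\geq0}V^jM_c\subset M,
$$
a finitely generated $A$-module whose component of degree $j$ is $V^jM_c$. Set
$$
h=\reg H^1_\gn(N_e).
$$
The main result of Eisenbud-Ulrich [2010], their Theorem 1.1, is the following.

\begin{theorem}\label{EU}
Assume $(*)$, assume that $M$ is generated in one degree, and let $m\geq1$.
\begin{enumerate}
\item If $m\geq\max\{h+1,\ (\reg M-e+1)/d\}$, then $\reg I^mM=md+e$.
\item If $h\geq(\reg M-e+1)/d$, then $\reg I^mM=md+e$ exactly when $m\geq h+1$.
\end{enumerate}
\end{theorem}

The condition $m\geq1$ is left implicit in their part 1; Example \ref{zero} shows that it is needed. We know of three earlier approaches to this theorem or to its case $M=S$:
\begin{itemize}
\item Eisenbud and Ulrich relate both $I^mM$ and $N_e$ to $M/I^mM$, using the long exact sequences of the inclusions $I^mM\subset M$ and $N_e\subset\bigoplus_jM_{jd+e}$. They then show that the extra terms, which come from $H^0_\gm(M)$ and $H^1_\gm(M)$, vanish. They also need that $\reg I^mM-md$ is weakly decreasing. This is Proposition 1.1 of Eisenbud-Harris [2008], which is proved first for $M/I^mM$, then for modules of positive depth, and then in general.
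\item Chardin [2013] treats all $\gm$-primary ideals in a polynomial ring, and indicates an extension to modules. He compares the local cohomology of the Rees algebra with supports in $\gm$ and in $\gn$ by the spectral sequences of a double complex.
\item Bisui-H\`a-Thomas [2019] treat arbitrary ideals generated in one degree, by the Leray spectral sequences of the two projections from the blowup. Together with the result of Eisenbud and Harris, this recovers a stabilization bound for $\gm$-primary ideals in a polynomial ring.
\end{itemize}

Our proof compares $N_e$ with $I^mM$ directly. Their \v Cech complexes on a basis of $V$ are identical in the degree $md+e$ of $M$, so
$$
H^1_\gn(N_e)_m=H^1_\gm(I^mM)_{md+e}\qquad\hbox{for every }m\geq0,
$$
and there are no extra terms to control. The only other ingredient is the monotonicity of $\reg H^1_\gm(I^mM)-md$. Unlike that of $\reg I^mM-md$, it follows from a single chain of inclusions, for any $M$.

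Both steps have antecedents. The displayed identity is implicit in the proof of Eisenbud and Ulrich when $md+e>\reg M$, and for $M=S$ a polynomial ring it follows from Chardin [2013], Lemma 1.4 and Proposition 3.1. The chain of inclusions adapts the argument that Eisenbud and Harris give for $M/I^mM$; see also Berlekamp [2011], Theorem 2.1. Our contribution is to obtain the identity from an equality of complexes, and to run the whole argument on $H^1_\gm(I^mM)$ in place of $M/I^mM$.

Section 1 contains the complete proof of a sharper form of Theorem \ref{EU}. Section 2, which is not needed for that proof, uses the same computation to find the exact point of stabilization and to bound it by the regularity of the Rees module alone.

\section{Powers of an Ideal Generated in One Degree}

From now on we assume $(*)$, with no condition on the degrees of the generators of $M$. Since $I^j$ is generated by $V^j$, we have
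$$
(I^jM)_{jd+c}=V^jM_c\qquad\hbox{for all $j\geq0$ and all $c$.}
$$
Thus the Rees module $\cR(I,M)=\bigoplus_jI^jM$ is the direct sum of the $A$-modules $N_c$. Its $(0,1)$-regularity is $\reg_y\cR(I,M)=\max_c\reg N_c$.

We use three standard facts, for which see Brodmann-Sharp [2013]. Local cohomology is computed by the \v Cech complex on any set of generators of the ideal, and it is unchanged if the ideal is replaced by one with the same radical modulo the annihilator of the module. The local cohomology of a finitely generated graded module with respect to the irrelevant ideal vanishes in large degrees. Such a module is generated in degrees at most its regularity.

\begin{theorem}\label{main}
Assume $(*)$, and let $e$ be the integer with $\reg I^mM=md+e$ for $m\gg0$. Put $h=\reg H^1_\gn(N_e)$, and let $m\geq1$.
\begin{enumerate}
\item If $m\geq\max\{h+1,\ (\reg M-e)/d\}$, then $\reg I^mM=md+e$.
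\item If $m\leq h$, then $\reg I^mM>md+e$.
\end{enumerate}
\end{theorem}

This contains Theorem \ref{EU}. For the first part that is clear. Under the hypothesis of the second part the maximum above equals $h+1$, so our two assertions give the required equivalence.

\begin{corollary}\label{rees}
If $m\geq\max\{1,\ \reg_y\cR(I,M),\ (\reg M-e)/d\}$, then $\reg I^mM=md+e$.
\end{corollary}

\begin{proof}[Proof of the Corollary]
By definition, $h+1\leq\reg N_e\leq\reg_y\cR(I,M)$.
\end{proof}

Choose a basis $f_1,\dots,f_r$ of $V$. For a graded $A$-submodule $U$ of $M$, consider the \v Cech complex
$$
C(U):\quad 0\to U\to\bigoplus_iU_{f_i}\to\bigoplus_{i<j}U_{f_if_j}\to\cdots,
$$
with $C^0(U)=U$, graded by the degrees in $M$. If $U$ is an $S$-submodule, it computes $H^i_\gm(U)$, because $I+\ann M$ has radical $\gm$. If $U=N_c$, its component of degree $md+c$ computes $H^i_\gn(N_c)_m$.

Let $D$ be the kernel of $C^1(M)\to C^2(M)$, a graded $S$-module, and let $\overline U$ denote the image of $U$ in $D$. The map $M\to D$ has kernel $H^0_\gm(M)$ and cokernel $H^1_\gm(M)$.

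\begin{lemma}\label{cech}
Let $U\subset M$ be a graded $A$-submodule, and let $n$ be an integer such that $U_{n+jd}=M_{n+jd}$ for $j\gg0$. Then $C(U)_n$ is the complex
$$
0\to U_n\to C^1(M)_n\to C^2(M)_n\to\cdots.
$$
In particular, its cohomology is $U_n\cap H^0_\gm(M)$ in position $0$, it is $D_n/\overline U_n$ in position $1$, and it is $H^i_\gm(M)_n$ in each position $i\geq2$.
\end{lemma}

\begin{proof}
Localization preserves inclusions, so $C(U)$ is a subcomplex of $C(M)$. Let $f$ be a product of $s\geq1$ of the $f_i$. Any element of $(M_f)_n$ can be written as $u/f^j$ with $u\in M_{n+jsd}$ and with $j$ as large as we like. For large $j$ the numerator lies in $U$, so $(U_f)_n=(M_f)_n$.
\end{proof}

\begin{proof}[Proof of the Theorem]
Since $M/I^mM$ has finite length, the Lemma applies to $U=I^mM$ in every degree. It gives $H^1_\gm(I^mM)=D/I^m\oM$, and shows that every other $H^i_\gm(I^mM)$ is contained in $H^i_\gm(M)$. Put $a_m=\reg H^1_\gm(I^mM)+1$, the least integer such that $D_{\geq a_m}\subset I^m\oM$. (It is not $-\infty$, as $\oM\neq I^m\oM$ by Nakayama's Lemma.) Then
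\begin{equation}\label{sandwich}
a_m\leq\reg I^mM\leq\max\{a_m,\ \reg M\}.
\end{equation}
In particular $a_m=md+e$ for $m\gg0$.

If $m\geq1$ and $n\geq a_m$, then $D_{n+d}\subset I^m\oM\subset ID$, and therefore
$$
D_{n+d}=VD_n\subset I^{m+1}\oM.
$$
Thus $a_{m+1}\leq a_m+d$, and so
\begin{equation}\label{monotone}
a_1-d\ \geq\ a_2-2d\ \geq\ \cdots\ \geq\ e.
\end{equation}

For $j\gg0$ the map $M_{jd+e}\to D_{jd+e}$ is injective, and it carries $V^jM_e$ onto $D_{jd+e}$ because $a_j=jd+e$. Hence $V^jM_e=M_{jd+e}$, and the Lemma applies to $U=N_e$ in degree $md+e$. In this degree $C(N_e)$ and $C(I^mM)$ both begin with $V^mM_e$, so they are the same complex. Consequently
\begin{equation}\label{same}
H^1_\gn(N_e)_m=(D/I^m\oM)_{md+e}\qquad\hbox{for }m\geq0.
\end{equation}

For part 1, put $n=md+e$. Since $n\geq\reg M$, the module $D/\oM=H^1_\gm(M)$ vanishes in degrees $\geq n$ and $\oM$ is generated in degrees $\leq n$. Hence $D_{\geq n}=SD_n$. Since $m>h$, (\ref{same}) gives $D_n\subset I^m\oM$, so $a_m\leq n$. Now $a_m=n$ by (\ref{monotone}), and $\reg I^mM=n$ by (\ref{sandwich}).

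For part 2, formula (\ref{same}) in degree $h$ gives $a_h>hd+e$. As $1\leq m\leq h$, it follows from (\ref{monotone}) and (\ref{sandwich}) that $\reg I^mM\geq a_m>md+e$.
\end{proof}

\begin{remark}
The argument also proves that $e$ exists, since neither (\ref{sandwich}) nor the inequality $a_{m+1}\leq a_m+d$ involves $e$. Let $g$ be the lowest degree of $M$. Then $I^m\oM$ is zero in degree $md+g-1$, whereas $\oM_n\neq0$ for all large $n$ because $M$ does not have finite length. So $a_m-md\geq g$ for large $m$, and this weakly decreasing sequence of integers has an eventual value $e\geq g$. By (\ref{sandwich}), $\reg I^mM=md+e$ for $m\gg0$.
\end{remark}

\begin{example}\label{zero}
The value $m=0$ must be excluded from Theorems \ref{EU} and \ref{main}. Let $M=S=k[x,y]$ and $I=(x^2,y^2)$. Then $\reg I^m=2m+1$ for $m\geq1$, so $e=1$. The module $N_1$ is free over $A=k[x^2,y^2]$, so $h=-\infty$. Thus $m=0$ satisfies the inequality in part 1 of either theorem, but $\reg S=0\neq e$.
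\end{example}

\section{The Exact Point of Stabilization}

We keep the notation of Section 1, and write $T=H^0_\gm(M)$, so that $\oM=M/T$. For $M=S$ a polynomial ring, the next result is covered by Chardin [2013], Theorem 4.1.

\begin{proposition}\label{exact}
For $m\geq1$, the equality $\reg I^mM=md+e$ holds if and only if
$$
m\geq h+1\qquad\hbox{and}\qquad md+e\geq\max\{\reg\oM,\ \reg(T\cap I^mM)\}.
$$
In particular, if $M$ has positive depth, then the condition in part 1 of Theorem \ref{main} is necessary as well as sufficient.
\end{proposition}

\begin{proof}
We have $H^0_\gm(\oM)=0$ and $H^i_\gm(\oM)=H^i_\gm(M)$ for $i\geq1$. Also $D/I^m\oM$ maps onto $D/\oM=H^1_\gm(\oM)$, so $a_m\geq\reg H^1_\gm(\oM)+1$. Lemma \ref{cech} therefore gives
$$
\reg I^mM=\max\{\reg(T\cap I^mM),\ a_m,\ \reg\oM\}.
$$
With part 2 of Theorem \ref{main}, this shows that the conditions are necessary. Conversely, the proof that $a_m=md+e$ in part 1 uses only $m>h$ and $md+e\geq\reg\oM$.
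\end{proof}

By using all the \v Cech cohomology, we can remove the term involving $\reg M$ from Corollary \ref{rees}.

\begin{proposition}\label{rees alone}
Let $\rho=\reg_y\cR(I,M)$ and $m\geq1$. Then $\reg I^mM=md+e$ if $m>\rho$. When $M$ has positive depth, $m\geq\rho$ suffices.
\end{proposition}

\begin{proof}
Let $c\geq e$. As for $c=e$, we have $V^jM_c=M_{jd+c}$ for $j\gg0$, so Lemma \ref{cech} applies to $N_c$. It gives
$$
H^i_\gn(N_c)_m=H^i_\gm(I^mM)_{md+c}\quad\hbox{for all }i,
$$
and
$$
H^i_\gn(N_c)_j=H^i_\gm(M)_{jd+c}\quad\hbox{for $i\geq2$ and all integers $j$.}
$$

Suppose $m\geq\rho$. The first formula with $i=1$, for all $c\geq e$, shows that $a_m\leq md+e$. For $i\geq2$, the second formula with $j=m-i+1$ shows that $H^i_\gm(I^mM)=H^i_\gm(M)$ vanishes in all degrees $\geq md+e-(i-1)d$, and hence in all degrees $>md+e-i$. Finally, $H^0_\gm(I^mM)$ is zero if $M$ has positive depth, and by the first formula it vanishes in degrees $\geq md+e$ if $m>\rho$. In either case $\reg I^mM\leq md+e$. The opposite inequality follows from (\ref{sandwich}) and (\ref{monotone}).
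\end{proof}

\begin{example}
Let $M=S=k[x,y,z]/(F)$, where $F$ is a form of degree $\delta\geq2$, and let $I=\gm$. Here $D=S$, $\reg S=\delta-1$ and $\reg I^m=\max\{m,\delta-1\}$. So $e=0$, $N_e=S$ and $h=-\infty$. Stabilization begins at $m=\delta-1$, the value given by Theorem \ref{main}, while Theorem \ref{EU} gives $\delta$.
\end{example}

\begin{example}
In depth zero, $m\geq\rho$ is not enough in Proposition \ref{rees alone}. Take $S=k[x,y]$, $I=(x)$ and $M=S/(y)\oplus S/(x^2,y^2)$. Each $N_c$ is a direct sum of copies of $k[x]$, $k[x]/(x^2)$ and $k$, and $k[x]/(x^2)$ occurs in $N_0$, so $\rho=1$. We have $\reg I^mM=m$ for $m\geq2$, so $e=0$. But $\reg IM=2$, because $IM$ contains the socle element $xy$ of the second summand.
\end{example}

\section*{References}

Numbered statements are cited from the arXiv versions.

\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}}
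\item D. Berlekamp [2011], Regularity defect stabilization of powers of an ideal, arXiv:1105.2260.
\item S. Bisui, H. T. H\`a and A. C. Thomas [2019], Fiber invariants of projective morphisms and regularity of powers of ideals, arXiv:1901.04425.
\item M. Brodmann and R. Y. Sharp [2013], \emph{Local Cohomology}, second edition, Cambridge University Press.
\item M. Chardin [2013], Regularity stabilization for the powers of graded $\mathfrak M$-primary ideals, arXiv:1310.4727.
\item S. D. Cutkosky, J. Herzog and N. V. Trung [1999], Asymptotic behaviour of the Castelnuovo-Mumford regularity, \emph{Compositio Math.} 118, 243--261.
\item D. Eisenbud and J. Harris [2008], Powers of ideals and fibers of morphisms, arXiv:0807.4243.
\item D. Eisenbud and B. Ulrich [2010], Stabilization of the regularity of powers of an ideal, arXiv:1012.0951. Published as: Notes on regularity stabilization, \emph{Proc. Amer. Math. Soc.} 140 (2012), 1221--1232.
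\item V. Kodiyalam [2000], Asymptotic behaviour of Castelnuovo-Mumford regularity, \emph{Proc. Amer. Math. Soc.} 128, 407--411.
\item N. V. Trung and H.-J. Wang [2005], On the asymptotic linearity of Castelnuovo-Mumford regularity, \emph{J. Pure Appl. Algebra} 201, 42--48.
\end{list}

\end{document}
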